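\documentclass{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Baire}{\NN^{\NN}}
\newcommand{\EL}{{\sf EL}}
\newcommand{\Br}{{\sf B}}
\newcommand{\Cl}{{\sf C}}
\newcommand{\AC}{{\sf AC}}
\newcommand{\DC}{{\sf DC}}
\newcommand{\KS}{{\sf KS}}
\newcommand{\BI}{{\sf BI}}
\newcommand{\CN}{{\sf CN}}
\newcommand{\WCN}{{\sf WCN}}
\newcommand{\CC}{{\sf CC}}
\newcommand{\DNS}{{\sf DNS}}
\newcommand{\JS}{{\sf JS}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\emptyseq}{\langle\,\rangle}
\newcommand{\Proof}{\noindent{\bf Proof}. }
\newcommand{\Done}{\hspace*{\fill}$\Box$\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
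\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{The Double Negation Shift \\ and the Creating Subject}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the status of the double negation shift in Brouwer's analysis, formalised with countable choice, bar induction, continuous choice of numbers and Kripke's schema, all with arbitrary parameters. Kuroda conjectured in 1951 that the shift is intuitionistically valid. We show that it is independent of this system. Using sheaves over scattered spaces and open maps, we prove the consistency of a stronger principle, the shift for the selection monad $J_R A = (A \to R) \to A$ with no restriction on $R$. That principle refutes the continuous choice of sequences which holds in function realizability. We then show that Brouwer's analysis with either shift has exactly classical analysis as its negative fragment, and that the shifts can be eliminated from proofs of sentences $\forall \alpha \exists n F$ with $F$ quantifier-free.
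\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Spector's consistency proof for classical analysis \cite{Spector} turns on one logical principle, the \emph{double negation shift}
\[ \DNS \quad \colon \quad \forall n \neg\neg A(n) \to \neg\neg \forall n A(n). \]
Added to intuitionistic analysis, it yields the negative translation of countable choice. Spector witnessed its Dialectica interpretation by bar recursion, and realizability interpretations followed \cite{BBC,BO}. Escard\'o and Oliva explained these constructions as infinite products for the selection monad \cite{EO10,EO12}. In \cite{EO17} they extended the products to selection functions over a strong monad, and so obtained the Herbrand functional interpretation of $\DNS$.

Behind this work lies an older question: may an intuitionist accept $\DNS$ itself? Kuroda conjectured that it is valid \cite{Kuroda}, and Heyting recorded the conjecture as unsettled \cite{Heyting}. The answer is known for several systems. With countable choice, Church's thesis refutes $\DNS$, and so does the theory of lawless sequences (see \cite{TvD} for these systems). On the other hand, function realizability shows that $\DNS$ is consistent with the analysis of Kleene and Vesley \cite{KV,Mos17}.

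That system omits Brouwer's arguments about the \emph{creating subject}, which are expressed by Kripke's schema. Once the schema is added, neither of the usual methods applies. Myhill showed that it contradicts the continuous choice of sequences, which function realizability validates \cite{Myhill}. The standard models of the schema are topological or Beth models \cite{Scott,Mos73,vD78,Krol}, and in these a generic sequence refutes $\DNS$. It could therefore have been the case that continuity and the creating subject together refute the principle on which Spector's proof rests. We know of no earlier work that decides this.

In this paper we show that they do not. Write $\Br$ for Brouwer's analysis with Kripke's schema, $\Cl$ for classical analysis with countable choice, $\DC$ for dependent choice, and $A^N$ for the negative translation of $A$. The \emph{selection shift} is the schema
\[ \JS \quad \colon \quad \forall n J_R A(n) \to J_R \forall n A(n), \qquad \mbox{where } J_R A \equiv (A \to R) \to A \]
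and $n$ is not free in $R$. It is the logical type of the infinite product of selection functions \cite{EO12}, and $\DNS$ is its instance $R \equiv \bot$. The product realizes it only for restricted $R$, whereas we allow every formula $R$.

\begin{theorem} \label{thm-main} \mbox{}
\begin{itemize}
\item[$(i)$] $\DNS$ is independent of $\Br + \DC$.
\item[$(ii)$] $\Br + \JS$ is consistent.
\item[$(iii)$] For every sentence $A$, we have $\Cl \vdash A$ if and only if $\Br + \DNS \vdash A^N$, if and only if $\Br + \JS \vdash A^N$.
\item[$(iv)$] $\Br + \JS$ is conservative over $\Br$ for sentences $\forall \alpha \exists n F$ with $F$ quantifier-free.
\end{itemize}
\end{theorem}

The consistency results extend to higher-order logic, where $\DNS$ can also be combined with Spector's generalised bar induction (Theorem \ref{thm-topos}).

The difficulty is that continuity needs sequences which are not yet determined, while $\DNS$ needs countably many questions to be decidable at once. We use spaces with many isolated points. At an isolated point every sequence introduced so far is determined, which gives $\DNS$. A quantifier, however, may pass along an open map to a larger space, where new sequences are again undetermined, and this gives continuity. The main work is to keep countable choice, since infinite products destroy isolated points (Lemmas \ref{lem-tower} and \ref{lem-amalgam}).

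Several ingredients are not ours. Sites of spaces, including sites of open maps, were used to model choice sequences by Fourman \cite{Fourman} and by van der Hoeven and Moerdijk \cite{HM}. The verification of bar induction follows Fourman and Hyland \cite{FH}. The link between isolated points, scatteredness and shift principles appears in the work of Esakia, Jibladze and Pataraia \cite{EJP}. The picture of choice sequences that eventually become classical is Kripke's \cite{Kripke}. Moschovakis \cite{Mos17} gave a realizability model for a version of it without Kripke's schema, and this is the closest earlier result to Theorem \ref{thm-main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Intuitionistic analysis, and Kripke's schema}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our base system is elementary intuitionistic analysis $\EL$ \cite{TvD}. It has variables for numbers and for sequences of numbers, terms for primitive recursive operations, and induction for all formulas. Its atomic formulas are equations between numbers. We write $\bar\alpha n$ for the initial segment of $\alpha$ of length $n$, $s * i$ for the extension of a finite sequence, and $(\beta)_n$ for the $n$-th sequence coded by $\beta$. All schemata may contain parameters of both sorts.

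\begin{definition}[Brouwer's analysis] The system $\Br$ extends $\EL$ with
\[
\begin{array}{ll}
\AC & \forall n \exists \alpha A(n,\alpha) \to \exists \beta \forall n A(n,(\beta)_n) \\[2mm]
\KS & \exists \alpha (A \leftrightarrow \exists n\, \alpha n \neq 0), \quad \mbox{with $\alpha$ not free in $A$} \\[2mm]
\CN & \forall \alpha \exists n A(\alpha,n) \to \exists \gamma \forall \alpha \big( \exists m\, \gamma(\bar\alpha m) > 0 \;\wedge \\
 & \hspace{3.2cm} \forall m (\gamma(\bar\alpha m) > 0 \to A(\alpha, \gamma(\bar\alpha m) - 1)) \big)
\end{array}
\]
and with monotone bar induction $\BI$, which concludes $Q(\emptyseq)$ from
\[
\begin{array}{lcl}
\forall \alpha \exists n P(\bar\alpha n), & \quad & \forall s, i\, (P(s) \to P(s * i)), \\[1mm]
\forall s (P(s) \to Q(s)), & & \forall s (\forall i\, Q(s * i) \to Q(s)).
\end{array}
\]
The system $\Cl$ is $\EL + \AC$ with classical logic.
\end{definition}

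The schema $\DC$ says that if $\forall \alpha (D(\alpha) \to \exists \beta (D(\beta) \wedge A(\alpha,\beta)))$ and $D(\alpha_0)$, then some $\gamma$ satisfies $(\gamma)_0 = \alpha_0$ and $\forall n A((\gamma)_n,(\gamma)_{n+1})$. We will verify continuity in the weak form
\[ \WCN \quad \forall \alpha \exists n A(\alpha,n) \to \forall \alpha \exists m, n \forall \beta (\bar\beta m = \bar\alpha m \to A(\beta,n)), \]
which suffices by the following standard observation.

\begin{lemma} \label{lem-wcn} $\EL + \AC + \KS + \WCN$ proves $\CN$.
\end{lemma}
\Proof By $\KS$ and $\AC$ there is a $\delta$ such that $\exists k\, \delta(s,n,k) \neq 0$ holds exactly when $A(\beta,n)$ holds for all $\beta$ extending $s$. Given $s$, search for a prefix $s'$ of $s$ and for $n, k \leq |s|$ with $\delta(s',n,k) \neq 0$. Put $\gamma(s) = n + 1$ for the first such triple, and $\gamma(s) = 0$ if there is none. By $\WCN$ the search succeeds on some initial segment of each $\alpha$. \Done

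%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Shifts for strong monads}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The monads of \cite{EO17} have logical counterparts. An operator $T$ on formulas is a \emph{strong monad} if $A \to TA$ and $(A \to TB) \to (TA \to TB)$ are provable. A formula $R$ is a \emph{$T$-algebra} if $TR \to R$. Put $J^T_R A \equiv (A \to R) \to TA$. By the \emph{shift} for $T$ we mean the schema $\forall n\, T A(n) \to T \forall n A(n)$.

\begin{lemma} Over $\EL + \JS$, the shift for $T$ is equivalent to the shift for $J^T_R$ for all $T$-algebras $R$.
\end{lemma}
\Proof If $R$ is a $T$-algebra then $A \to R$ is equivalent to $TA \to R$, so $J^T_R A$ is equivalent to $J_R(TA)$. Assume the shift for $T$, together with $\forall n J^T_R A(n)$ and $\forall n A(n) \to R$. Then $\forall n\, TA(n) \to R$. So $\JS$ gives $\forall n\, TA(n)$, and hence $T \forall n A(n)$. For the converse let $R$ be true. \Done

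Thus $\JS$ provides all the monadic shifts that can be expected. It cannot be obtained from function realizability, as we show next. Let $(\gamma|\alpha)(k)$ be $\gamma(\langle k \rangle * \bar\alpha m) - 1$ for the least $m$ with $\gamma(\langle k \rangle * \bar\alpha m) > 0$. \emph{Continuous choice of sequences} is the schema
\[ \CC \quad \forall \alpha \exists \beta A(\alpha,\beta) \to \exists \gamma \forall \alpha (\gamma|\alpha \mbox{ is total} \wedge A(\alpha, \gamma|\alpha)). \]

\begin{theorem} \label{thm-cc} $\EL + \AC + \JS$ refutes $\CC$.
\end{theorem}
\Proof Code pairs so that the code of $(k,m)$ is at least $m$, and define
\[
\begin{array}{lcl}
B(k) & \equiv & \exists m\, \alpha(k,m) = 0 \\[1mm]
G(\alpha,f) & \equiv & \forall k B(k) \to \forall j \exists k > j\, \exists m \leq f(k)\; \alpha(k,m) = 0 \\[1mm]
R & \equiv & \exists f\, G(\alpha,f) \\[1mm]
A(n) & \equiv & B(n) \vee (B(n) \to R).
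\end{array}
\]
We first prove $R$ for arbitrary $\alpha$. Since $A(n) \to R$ implies $B(n) \to R$, we have $J_R A(n)$ for all $n$. By $\JS$ it is then enough to prove $\forall n A(n) \to R$.

Assume $\forall n A(n)$. By $\AC$ there is a $d$ such that, for each $n$, either $d(n) > 0$ and $\alpha(n, d(n) - 1) = 0$, or $d(n) = 0$ and $B(n) \to R$. Call $t = (n,m)$ a \emph{trigger} if $d(n) = 0$ and $\alpha(n,m) = 0$. This is decidable, and the existence of a trigger implies $R$. By $\AC$ there are $f_t$ with $G(\alpha,f_t)$ whenever $t$ is a trigger. Put
\[ f(k) = \max \{ d(k), f_0(k), \ldots, f_k(k) \}. \]
To prove $G(\alpha,f)$, assume $\forall k B(k)$ and fix $j$. If $d(j+1) > 0$ take $k = j + 1$. Otherwise $B(j+1)$ provides a trigger $t$. Then $G(\alpha,f_t)$ provides a $k > \max\{j,t\}$ and an $m \leq f_t(k) \leq f(k)$ with $\alpha(k,m) = 0$. This proves $R$.

Now $\CC$ would give a $\gamma$ with $G(\alpha, \gamma|\alpha)$ for all $\alpha$. Define $\alpha$ by course-of-values recursion. Let $\alpha(k,m) = 0$ if $(\gamma|\alpha)(k)$ is already determined by $\bar\alpha m$ and is less than $m$, and let $\alpha(k,m) = 1$ otherwise. As $\gamma|\alpha$ is total, $\forall k B(k)$ holds. But $\alpha(k,m) = 0$ implies $m > (\gamma|\alpha)(k)$, contradicting $G(\alpha, \gamma|\alpha)$. \Done

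From here on we reason classically.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spaces and Open Maps}
\label{sec-spaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{definition}[Stages] A \emph{stage} is a space homeomorphic to a closed subspace of $\Baire$. An \emph{arrow} is a continuous open map between stages. We consider three classes $\cS \subseteq \cD \subseteq \cP$:
\begin{itemize}
\item $\cP$ consists of all stages;
\item $\cD$ consists of the stages whose isolated points are dense;
\item $\cS$ consists of the \emph{scattered} stages, those in which every non-empty subset has a relatively isolated point.
\end{itemize}
The letter $\cK$ stands for any one of these classes.
\end{definition}

Every open subset of a stage is a countable disjoint union of clopen sets. Each class is closed under open subspaces and countable sums. Scattered stages are countable, and finite products and subspaces of scattered spaces are scattered. An arrow sends isolated points to isolated points.

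\begin{lemma} \label{lem-square} Let $p \colon Y \to X$ and $q \colon Z \to X$ be arrows in $\cK$. Then $Y \times_X Z = \{(y,z) : py = qz\}$ is in $\cK$, and its two projections are arrows.
\end{lemma}
\Proof The set is closed in $Y \times Z$. The part of it lying in an open box $V \times W$ projects onto $V \cap p^{-1}(qW)$ and onto $W \cap q^{-1}(pV)$, which are open. This settles $\cP$ and $\cS$. For $\cD$, suppose that this part is non-empty. Then $pV \cap qW$ contains an isolated point $x$. The non-empty open sets $V \cap p^{-1}\{x\}$ and $W \cap q^{-1}\{x\}$ contain isolated points $y$ and $z$, and $(y,z)$ is isolated. \Done

The \emph{limit sum} of stages $W_0, W_1, \ldots$ is their sum together with one new point $\star$. The basic neighbourhoods of $\star$ are the sets $\{\star\} \cup \bigcup_{j \geq k} W_j$. This is a stage: take $\star$ to be the zero sequence, and prefix $0^k 1$ to the points of $W_k \subseteq \Baire$.

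Note that a stage $Y$ belongs to $\cK$ whenever $Y \setminus \{y\}$ does for some point $y$. In particular $\cK$ is closed under limit sums.

\begin{lemma}[Gluing] \label{lem-glue} Let $U_0 \supseteq U_1 \supseteq \cdots$ be a base of open neighbourhoods of $x \in X$. Let $p_k \colon Y_k \to X$ be arrows in $\cK$ with $p_k Y_k \subseteq U_k$. Give $Y = X \sqcup \bigsqcup_k Y_k$ the sum topology away from $x$, and give $x$ the basic neighbourhoods $U_k \cup \bigcup_{j \geq k} Y_j$. Then $Y \in \cK$, and the map $p \colon Y \to X$ which is the identity on $X$ and $p_k$ on $Y_k$ is an arrow.
\end{lemma}
\Proof If $W$ is the limit sum of the $Y_k$, then $Y$ is the closed subspace $(X \times \{\star\}) \cup (\{x\} \times W)$ of $X \times W$. Also $Y \setminus \{x\} \in \cK$, so $Y \in \cK$. Continuity of $p$ at $x$ follows from $p_k Y_k \subseteq U_k$. An open subset of $Y$ meets $X$ and each $Y_k$ in open sets, so its image is open. \Done

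\begin{lemma}[Towers] \label{lem-tower} Let $\cK$ be $\cP$ or $\cD$, and let $Z$ be the inverse limit of surjective arrows $X_0 \leftarrow X_1 \leftarrow \cdots$ in $\cK$. There are $Y \in \cK$ and a continuous surjection $Y \to Z$ all of whose components $Y \to X_k$ are surjective arrows.
\end{lemma}
\Proof The space $Z$ is a stage, and its projections are open and surjective. For $\cP$ take $Y = Z$.

For $\cD$ we may assume $Z \neq \emptyset$. The threads consisting of isolated points are dense in $Z$. Indeed, a non-empty open subset of $X_k$ contains an isolated point, and its images in the earlier spaces are isolated. Its fibre in $X_{k+1}$ is open and non-empty, so it contains an isolated point, and so on. Let $z_0, z_1, \ldots$ be a dense sequence of such threads, each listed infinitely often. Put
\begin{equation} \label{eq-blowup}
Y = (Z \times \{\infty\}) \cup \{ (z_i, i) : i \in \NN \} \;\subseteq\; Z \times (\NN \cup \{\infty\}),
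\end{equation}
where $\NN \cup \{\infty\}$ is a convergent sequence with its limit. This set is closed, and the points $(z_i,i)$ are isolated and dense in it. The image in $X_k$ of an open subset of $Y$ is the projection of an open subset of $Z$ together with some isolated points. Hence it is open. \Done

The space (\ref{eq-blowup}) contains $Z$ and need not be scattered. For $\cS$ we therefore need a different construction.

\begin{lemma}[Amalgamation] \label{lem-amalgam} Let $p_n \colon Y_n \to X$, for $n \in \NN$, be surjective arrows in $\cK$. There are a surjective arrow $p \colon Y \to X$ in $\cK$ and arrows $q_n \colon Y \to Y_n$ with $p_n \circ q_n = p$.
\end{lemma}
\Proof For $\cP$ and $\cD$, apply Lemma \ref{lem-tower} to the finite fibre products $Y_0 \times_X \cdots \times_X Y_k$. So let $\cK = \cS$, and put
\[ Z = \{ (y_n) \in \textstyle\prod_n Y_n : p_0 y_0 = p_1 y_1 = \cdots \}. \]
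Call a continuous map $W \to Z$ a \emph{patch} if $W \in \cS$ and all its components $W \to Y_n$ are open. Restrictions of patches to open sets are patches, and so are countable sums of patches. Call $z \in Z$ \emph{reached} if it lies in the image of a patch.

\smallskip
\emph{Claim 1. A point $z = (y_n)$ is reached if, for every neighbourhood $N$ of $z$ and every $n$, there is a neighbourhood $V$ of $y_n$ such that each point of $V \setminus \{y_n\}$ is the $n$-th coordinate of a reached point of $N$.}

Let $N_0 \supseteq N_1 \supseteq \cdots$ be a base of open neighbourhoods of $z$. For $n \leq k$ let $V_{k,n}$ be given by the hypothesis for $N_k$ and $n$. For each point of $V_{k,n} \setminus \{y_n\}$, choose a patch through a point of $N_k$ with that $n$-th coordinate, and restrict it to the preimage of $N_k$. For fixed $k$ these are countably many patches. Let $W_k \to N_k$ be their sum.

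Let $W$ be the limit sum of the $W_k$, and send $\star$ to $z$. The resulting map $W \to Z$ is continuous. If $O \subseteq W$ is open, then $O \setminus \{\star\}$ has open image in $Y_n$. If moreover $\star \in O$, then $O \supseteq W_k$ for some $k \geq n$, so the image of $O$ contains $V_{k,n}$. Hence $W \to Z$ is a patch, which proves the claim.

\smallskip
Say that $y \in Y_n$ is \emph{simple} if it is isolated in its fibre $p_n^{-1}\{p_n y\}$. Every fibre is non-empty and scattered, so it contains a simple point. Let $E \subseteq Z$ consist of the points with all but finitely many coordinates simple.

\smallskip
\emph{Claim 2. Every point of $E$ is reached.}

Suppose not. Among the points of $X$ lying under an unreached point of $E$, choose a relatively isolated one, $x$. Take an unreached point of $E$ over $x$, and an $m \geq 1$ such that its coordinates of index at least $m$ are simple. Consider all unreached points over $x$ having these same coordinates of index at least $m$. They are determined by their first $m$ coordinates, and $Y_0 \times \cdots \times Y_{m-1}$ is scattered. So one of them, say $z = (y_j)$, is isolated among them.

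We verify the hypothesis of Claim 1 for $z$. Let $N$ and $n$ be given. After shrinking $N$, we may assume that it is defined by conditions $y'_j \in O_j$ for $j < l$, where $l > \max\{m,n\}$ and $O_j$ is an open neighbourhood of $y_j$. We may also assume that
\begin{itemize}
\item[$(a)$] every unreached point of $E \cap N$ lies over $x$;
\item[$(b)$] $z$ is the only unreached point of $N$ over $x$ whose coordinates of index at least $m$ are those of $z$;
\item[$(c)$] if $n \geq m$, then $y_n$ is the only point of $O_n$ over $x$.
\end{itemize}
Put $V = O_n \cap p_n^{-1} \big( \bigcap_{j < l} p_j O_j \big)$, an open neighbourhood of $y_n$, and let $y \in V \setminus \{y_n\}$.

Suppose first that $p_n y = x' \neq x$. Complete $y$ to a point over $x'$, choosing the other coordinates in $O_j$ for $j < l$ and simple for $j \geq l$. This point lies in $E \cap N$, and it is reached by $(a)$. Suppose next that $p_n y = x$. Then $n < m$ by $(c)$. Replacing the $n$-th coordinate of $z$ by $y$ gives a point of $N$, which is reached by $(b)$. By Claim 1, $z$ is reached after all. This contradiction proves Claim 2.

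\smallskip
Each of the countably many points of $X$ lies under a point of $E$. Choose a patch through such a point for each of them, and let $Y \to Z$ be the sum of these patches. Its components are the required arrows $q_n$. \Done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Truth Values}
\label{sec-values}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\cK$, and let all stages range over $\cK$. A \emph{number over $X$} is a continuous map $X \to \NN$, and a \emph{sequence over $X$} is a continuous map $X \to \Baire$. Terms with such parameters are evaluated pointwise, and again give numbers and sequences over $X$. If $A$ is a formula with parameters over $X$ and $p \colon Y \to X$ is an arrow, then $A^p$ is obtained by composing all parameters with $p$.

\begin{definition}[Truth value] \label{def-value} For a formula $A$ with parameters over $X$ we define an open set $\val{A} \subseteq X$ by
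\[
\begin{array}{lclclcl}
\val{s = t} & = & \{ x : s(x) = t(x) \} & \quad & \val{\bot} & = & \emptyset \\[1mm]
\val{A \wedge B} & = & \val{A} \cap \val{B} & & \val{A \vee B} & = & \val{A} \cup \val{B} \\[1mm]
\val{\forall n A} & = & \Int \bigcap_{n} \val{A(n)} & & \val{\exists n A} & = & \bigcup_{n} \val{A(n)}
\end{array}
\]
where $n$ ranges over constants, and
\[
\begin{array}{lcl}
\val{A \to B} & = & \Int \big( (X \setminus \val{A}) \cup \val{B} \big) \\[1mm]
\val{\exists \alpha A} & = & \bigcup_{p,\alpha} p\, \val{A^p(\alpha)} \\[1mm]
\val{\forall \alpha A} & = & \Int \big( X \setminus \bigcup_{p,\alpha} p\, (Y \setminus \val{A^p(\alpha)}) \big)
\end{array}
\]
where $p \colon Y \to X$ ranges over arrows and $\alpha$ over sequences over $Y$. A formula is \emph{valid} if its value is the whole stage, for every stage and every assignment of parameters.
\end{definition}

Thus an open set $U$ lies in $\val{\forall \alpha A}$ exactly when $p^{-1} U \subseteq \val{A^p(\alpha)}$ for all $p$ and $\alpha$.

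\begin{lemma}[Stability] \label{lem-stable} $\val{A^p} = p^{-1} \val{A}$ for every arrow $p \colon Y \to X$.
\end{lemma}
\Proof By induction on $A$. Since $p$ is open and continuous, $p^{-1}$ commutes with interiors. This leaves only the sequence quantifiers.

Let $y \in \val{(\exists \alpha A)^p}$ be witnessed by an arrow $q$ into $Y$. Then $p \circ q$ witnesses $py \in \val{\exists \alpha A}$. Conversely, let $py = qz$, where $q \colon Z \to X$ and $z \in \val{A^q(\alpha)}$. Let $\pi_Y$ and $\pi_Z$ be the projections of $Y \times_X Z$, which are arrows by Lemma \ref{lem-square}. The induction hypothesis for $\pi_Z$ gives
\[ (y,z) \in \val{A^{q \circ \pi_Z}(\alpha \circ \pi_Z)} = \val{(A^p)^{\pi_Y}(\alpha \circ \pi_Z)}. \]
Hence $y \in \val{(\exists \alpha A)^p}$. The same argument, with complements of truth values in place of truth values, shows that the union in the clause for $\forall \alpha$ commutes with $p^{-1}$. \Done

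\begin{lemma}[Soundness] \label{lem-sound} Valid formulas are closed under intuitionistic deduction, and include the induction axioms and the quantifier-free axioms of $\EL$.
\end{lemma}
\Proof The propositional connectives are interpreted in the Heyting algebra of open sets. The axioms $\forall \alpha A \to A(t)$ and $A(t) \to \exists \alpha A$ follow by taking $p$ to be the identity. Suppose that $B \to A(\alpha)$ is valid, with $\alpha$ not free in $B$. Then $p^{-1}\val{B} = \val{B^p} \subseteq \val{A^p(\alpha)}$ for all $p$ and $\alpha$, so $B \to \forall \alpha A$ is valid. The rule for $\exists \alpha$ is dual.

A number over $X$ is locally constant. So stability along inclusions of clopen sets reduces the laws of equality and of the number quantifiers to the case of constants, where they are immediate. Quantifier-free axioms hold pointwise. Finally, the open set $\val{A(0)} \cap \val{\forall n (A(n) \to A(n+1))}$ lies in each $\val{A(n)}$ by induction, and hence in $\val{\forall n A}$. \Done

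Inclusions of open subspaces are arrows. So, by stability, to prove that $A \to B$ is valid it is enough to show that $\val{A} = X$ implies $\val{B} = X$ at every stage. Similarly, $\forall \alpha A$ is valid as soon as $A$ is. We use these facts without comment.

\begin{lemma} \label{lem-witness} If $\val{\exists \alpha A} = X$, then there are a surjective arrow $p \colon Y \to X$ and a sequence $\alpha$ over $Y$ with $\val{A^p(\alpha)} = Y$.
\end{lemma}
\Proof Since $X$ is second countable, countably many of the open sets $p\, \val{A^p(\alpha)}$ cover it. Let $Y$ be the sum of the corresponding spaces $\val{A^p(\alpha)}$. \Done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Brouwer's Axioms and the Shifts}
\label{sec-axioms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first show that all three classes give models of $\Br$.

\begin{lemma} \label{lem-ks} $\KS$ and $\AC$ are valid. For $\cK = \cP$ and $\cK = \cD$, so is $\DC$.
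\end{lemma}
\Proof For $\KS$, write $\val{A} = \bigcup_n C_n$ with each $C_n$ clopen. Let $\alpha(x)(n)$ be $1$ if $x \in C_n$ and $0$ otherwise. Then $\alpha$ is continuous and $\val{\exists n\, \alpha n \neq 0} = \val{A}$.

For $\AC$, assume $\val{\forall n \exists \alpha A} = X$. Lemma \ref{lem-witness} gives surjective arrows $p_n \colon Y_n \to X$ and sequences $\alpha_n$ with $\val{A^{p_n}(n,\alpha_n)} = Y_n$. Take $p$ and $q_n$ from Lemma \ref{lem-amalgam}, and define $\beta$ over $Y$ by $(\beta)_n = \alpha_n \circ q_n$. By stability, $\val{A^p(n,(\beta)_n)} = Y$ for all $n$. As $p$ is surjective, the conclusion of $\AC$ has value $X$.

For $\DC$, assume that its premises have value $X_0$. Repeated use of Lemma \ref{lem-witness} gives a tower of surjective arrows, and sequences $\alpha_k$ over $X_k$, such that $D(\alpha_{k+1}) \wedge A(\alpha_k,\alpha_{k+1})$ has value $X_{k+1}$. Here parameters are pulled back along the tower. Pull all the $\alpha_k$ back to the stage $Y$ of Lemma \ref{lem-tower}, and code them by one sequence $\gamma$. \Done

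\begin{lemma} \label{lem-cont} $\WCN$ is valid.
\end{lemma}
\Proof Assume $\val{\forall \alpha \exists n A} = X$. This assumption is preserved along arrows, so it suffices to consider a sequence $\alpha$ over $X$ itself. Suppose that some point $x$ lies outside
\[ \val{\exists m, n \forall \beta (\bar\beta m = \bar\alpha m \to A(\beta,n))}. \]
Let $U_0 \supseteq U_1 \supseteq \cdots$ be a base of open neighbourhoods of $x$, and let $n_0, n_1, \ldots$ list each number infinitely often. For each $k$ the set $U_k$ is not contained in $\val{\forall \beta (\bar\beta k = \bar\alpha k \to A(\beta,n_k))}$. So there are an arrow $p_k \colon Y_k \to X$, a sequence $\beta_k$ over $Y_k$, and a point over $U_k$ at which this implication fails. The antecedent has clopen value, so it holds at that point. After passing to an open subspace of $Y_k$ we therefore have
\begin{equation} \label{eq-counter}
p_k Y_k \subseteq U_k, \qquad \bar\beta_k k = \overline{(\alpha \circ p_k)}\, k \;\mbox{ on } Y_k, \qquad \val{A^{p_k}(\beta_k,n_k)} \neq Y_k.
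\end{equation}

Let $p \colon Y \to X$ be the arrow of Lemma \ref{lem-glue}. Define $\beta$ to be $\alpha$ on $X$ and $\beta_k$ on $Y_k$. The first two conditions in (\ref{eq-counter}) make $\beta$ continuous at $x$, and it is clearly continuous elsewhere. By assumption there is an $n$ such that the open set $\val{A^p(\beta,n)} \subseteq Y$ contains $x$. It then contains $Y_k$ for all large $k$. Choose such a $k$ with $n_k = n$. Stability along the open inclusion of $Y_k$ gives $\val{A^{p_k}(\beta_k,n_k)} = Y_k$, contradicting (\ref{eq-counter}). \Done

\begin{lemma} \label{lem-bi} $\BI$ is valid.
\end{lemma}
\Proof Regard $X$ as a closed subset of $\Baire$, and assume that the four premises have value $X$. Suppose that $\val{Q(\emptyseq)} \neq X$. If an open set $V$ is not contained in $\val{Q(s)}$, then by the last premise it is not contained in some $\val{Q(s * i)}$. Hence we can choose $a \in \Baire$ and non-empty basic clopen sets $V_0 \supseteq V_1 \supseteq \cdots$, with diameters tending to $0$, such that $V_k \not\subseteq \val{Q(\bar a k)}$.

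By completeness the $V_k$ have a common point $x$. The first premise, applied to the constant sequence $a$, gives $x \in \val{P(\bar a m)}$ for some $m$. For large $k \geq m$ we obtain
\[ V_k \subseteq \val{P(\bar a m)} \subseteq \val{P(\bar a k)} \subseteq \val{Q(\bar a k)}, \]
which is a contradiction. \Done

By Lemmas \ref{lem-wcn} and \ref{lem-sound}, all theorems of $\Br$ are now valid. The three classes differ in their treatment of the shifts.

\begin{theorem} \label{thm-shifts} \mbox{}
\begin{itemize}
\item[$(i)$] For $\cK = \cS$ the schema $\JS$ is valid.
\item[$(ii)$] For $\cK = \cD$ the schema $\DNS$ is valid, but $\JS$ is not.
\item[$(iii)$] For $\cK = \cP$ the negation of a closed instance of $\DNS$ is valid.
\end{itemize}
\end{theorem}
\Proof $(i)$ Assume that $\forall n J_R A(n)$ and $\forall n A(n) \to R$ have value $X$. Put $U = \val{\forall n A(n)}$, so that $U \subseteq \val{R}$. Suppose $U \neq X$. As $X$ is scattered, there are a point $x \notin U$ and an open neighbourhood $V$ of $x$ with $V \setminus \{x\} \subseteq U$.

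Fix $n$. If $x \notin \val{A(n)}$, then $V \cap \val{A(n)} \subseteq U \subseteq \val{R}$, and hence
\[ x \in V \subseteq \val{A(n) \to R} \subseteq \val{A(n)}, \]
which is absurd. So $x \in \val{A(n)}$, and therefore $V \subseteq \val{A(n)}$. Since $n$ was arbitrary and $V$ is open, $V \subseteq U$. This contradicts $x \notin U$.

$(ii)$ The value of $\neg\neg A$ is the interior of the closure of $\val{A}$. If $\val{\forall n \neg\neg A(n)} = X$, then each $\val{A(n)}$ is dense, and so contains the open set of all isolated points. Hence $\val{\forall n A(n)}$ contains this set too, and is dense.

For the failure of $\JS$, let $Y$ be the space (\ref{eq-blowup}) with $Z = \Baire$ and any dense sequence $(z_i)$ that lists each of its terms infinitely often. Let $I$ be its set of isolated points, and let $\alpha \colon Y \to \Baire$ be the projection. As in Lemma \ref{lem-ks}, there is a formula $R$ with a parameter over $Y$ such that $\val{R} = I$. Put $A(n) \equiv R \vee \exists k\, \alpha k = n$. The sequences that take the value $n$ are dense in $\Baire$, and so are the non-surjective sequences. Hence $\val{A(n) \to R} = I = \val{\forall n A(n)}$. So the premise of $\JS$ has value $Y$, and its conclusion has value $I$.

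$(iii)$ Over $\Baire$ let $\alpha$ be the identity, and put $A(n) \equiv \exists k\, \alpha k = n$. Each $\val{A(n)}$ is dense, while $\val{\forall n A(n)}$ is empty. So this instance of $\DNS$ has empty value. Its universal closure then has empty value at the one-point stage, and by stability at every stage. \Done

Since $\bot$ is not valid, this proves parts $(i)$ and $(ii)$ of Theorem \ref{thm-main}. It also shows that $\JS$ does not follow from $\Br + \DC + \DNS$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher Types}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Bar recursion at a type $S$ is justified by bar induction over finite sequences from $S$. We now show that this principle can be added as well. Make $\cK$ into a site, with arrows as morphisms and jointly surjective families as covers. Lemma \ref{lem-square} shows that covers are stable. Let $\Sh(\cK)$ be the topos of sheaves. We refer to \cite{MM} for its internal logic.

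\begin{theorem} \label{thm-topos} In $\Sh(\cS)$ and $\Sh(\cD)$ the axioms of $\Br$ hold for all formulas of higher-order logic, and countable choice holds for every object. In $\Sh(\cS)$ the schema $\JS$ holds. In $\Sh(\cD)$ we have $\DNS$, dependent choice, and monotone bar induction over every inhabited object.
\end{theorem}
\Proof The images of the arrows in a sieve on $X$ have an open union $U$. By Lemma \ref{lem-square}, the sieve covers an arrow exactly when the image of that arrow lies in $U$. So closed sieves on $X$ correspond to open subsets of $X$.

For any space $Z$, the continuous maps into $Z$ form a sheaf. Indeed, a matching family descends to a function by Lemma \ref{lem-square}, and this function is continuous because the covering maps are open. For $Z = \NN$ we get the sheaf associated with the constant presheaf, which is the natural numbers object. For $Z = \Baire$ we get its countable power.

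The Kripke--Joyal semantics is therefore given by Definition \ref{def-value}, where the clauses for $\alpha$ now apply to sections of any sheaf. The proofs in Sections \ref{sec-values} and \ref{sec-axioms} use only these clauses, stability, and the gluing of sections over sums. Moreover, a section of $S^\NN$ is just a sequence of sections of $S$. So those proofs establish all the assertions except the last.

For bar induction over $S$ in $\Sh(\cD)$, assume that the four premises have value $X_0$ and that $Q(\emptyseq)$ does not. Passing to a cover, we may assume that $S$ has a section over $X_0$. We build a tower of surjective arrows, sections $s_k$ over $X_{k+1}$, and non-empty open sets $V_k \subseteq X_k$ with
\[ V_k \not\subseteq \val{Q(s_0,\ldots,s_{k-1})}. \]
Sections are pulled back as necessary, and each $X_k$ is given a complete metric.

Start with $V_0 = X_0$. Given $V_k$, the last premise yields an arrow $W \to X_k$, a section $s$ over $W$, and a point $w$ over $V_k$ outside $\val{Q(s_0,\ldots,s_{k-1},s)}$. Put $X_{k+1} = W \sqcup X_k$, and let $s_k$ be $s$ on $W$ and the default section on $X_k$. Let $V_{k+1}$ be an open neighbourhood of $w$ that maps into $V_k$ and whose image in each $X_j$, for $j \leq k+1$, has diameter below $2^{-k}$.

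For each $j$ the images of the $V_k$ in $X_j$ converge to a point $z_j$, and these points form a thread. Lemma \ref{lem-tower} gives a stage $Y$ over the tower, with a point over this thread. Apply the first premise to the sequence $(s_k)$ over $Y$. By stability we get an $m$ with $z_m \in \val{P(s_0,\ldots,s_{m-1})}$. This open set contains the image of $V_k$ for all large $k$. The second and third premises then give $V_k \subseteq \val{Q(s_0,\ldots,s_{k-1})}$, a contradiction. \Done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: Classical Analysis as a Negative Fragment}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Spector's argument embeds classical analysis into $\Br + \DNS$. We now prove that the embedding is faithful, even in the presence of $\JS$. Throughout this section $\cK = \cS$. A formula is \emph{negative} if it is built from equations and $\bot$ by $\wedge$, $\to$ and $\forall$.

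\begin{lemma} \label{lem-negative} Let $A$ be a negative formula with parameters over $X$, and let $x \in X$ be isolated. Then $x \in \val{A}$ if and only if $A$ is true when its parameters are evaluated at $x$.
\end{lemma}
\Proof By induction on $A$. Since $\{x\}$ is open, taking interiors does not affect membership of $x$. This settles every case except $\forall \alpha A$.

If $x \in \val{\forall \alpha A}$, apply the induction hypothesis to constant sequences. Conversely, assume that $A(a)$ is true at $x$ for all $a \in \Baire$. Let $p \colon Y \to X$ be an arrow and $\alpha$ a sequence over $Y$. By the induction hypothesis, $\val{A^p(\alpha)}$ contains every isolated point of the open set $p^{-1}\{x\}$. These points are dense in $p^{-1}\{x\}$, so $p^{-1}\{x\} \subseteq \val{\neg\neg A^p(\alpha)}$. Negative formulas are provably stable under double negation, so $p^{-1}\{x\} \subseteq \val{A^p(\alpha)}$. Hence $x \in \val{\forall \alpha A}$. \Done

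\begin{theorem} \label{thm-negative} For every sentence $A$ the following are equivalent:
\[ \Cl \vdash A, \qquad \Br + \DNS \vdash A^N, \qquad \Br + \JS \vdash A^N. \]
\end{theorem}
\Proof The first implies the second by Spector's argument: $\DNS$ and $\AC$ prove the negative translation of $\AC$. The second clearly implies the third.

For the remaining implication we carry out the model construction inside $\Cl$, which proves full comprehension. A scattered stage is countable. So a stage, an arrow, and a number or sequence over a stage can each be coded by one sequence listing the points and values. Being such a code is expressible in the language of $\Cl$. By recursion on $A$, so is the statement $x \in \val{A}$, and the set $\val{A}$ exists by comprehension.

The proofs given above for $\cS$ use only comprehension, induction and countable choice. Specifically, the choices in Lemmas \ref{lem-amalgam}, \ref{lem-witness}, \ref{lem-ks} and \ref{lem-cont} are indexed by countable sets and do not depend on one another. In Lemma \ref{lem-amalgam}, scatteredness is applied to definable subsets of countable spaces. The recursion in Lemma \ref{lem-bi} chooses only natural numbers, namely values of $a$ and codes of basic sets.

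Consequently $\Cl$ proves the validity of each theorem of $\Br + \JS$, and it proves each instance of Lemma \ref{lem-negative}. If $\Br + \JS \vdash A^N$, then evaluation at the one-point stage gives $\Cl \vdash A^N$, and so $\Cl \vdash A$. \Done

To eliminate the shifts we use two published results. Let ${\sf Z}_2$ be classical second-order arithmetic with full comprehension. First, countable choice is conservative over ${\sf Z}_2$ for $\Pi^1_1$ sentences \cite[Section VII.6]{Simpson}. Second, Friedman's translation turns a ${\sf Z}_2$-proof of a $\Sigma^0_1$ formula into a proof in intuitionistic second-order arithmetic with full comprehension \cite{Friedman}. The translation is unaffected by an extra function symbol.

\begin{theorem} \label{thm-elim} Let $F(\alpha,n)$ be quantifier-free, with no other free variables. If $\Br + \JS \vdash \forall \alpha \exists n F(\alpha,n)$, then $\Br \vdash \forall \alpha \exists n F(\alpha,n)$. Moreover, there is a closed term $t$ of G\"odel's system ${\sf T}$ with Spector's bar recursion such that $F(\alpha, t\alpha)$ holds for all $\alpha$.
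\end{theorem}
\Proof The sentence $\forall \alpha \exists n F$ implies its negative translation, so $\Cl$ proves it by Theorem \ref{thm-negative}. Spector's theorem \cite{Spector} provides $t$. By the two results just quoted, intuitionistic second-order arithmetic with a function symbol $\alpha$ proves $\exists n F(\alpha,n)$.

Interpret that theory in $\Br$ in the usual way (cf.\ \cite{vD77}): set variables become sequence variables, and $n \in \beta$ means $\exists m\, (\beta)_n(m) \neq 0$. Comprehension for a formula $A(n)$ follows by applying $\KS$ to each $A(n)$ and then using $\AC$. Induction holds for all formulas. Hence $\Br \vdash \exists n F(\alpha,n)$. \Done

This completes the proof of Theorem \ref{thm-main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Continuity, bar induction and the creating subject neither prove nor refute Kuroda's conjecture. An intuitionist who adopts it obtains precisely classical analysis in the negative fragment, and no new theorem of the form $\forall \alpha \exists n F$. The same is true of the unrestricted selection shift, although by Theorem \ref{thm-cc} it is inconsistent with the system of Kleene and Vesley.

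Two questions remain open. We have proved dependent choice consistent with $\Br + \DNS$, but not with $\Br + \JS$, because Lemma \ref{lem-tower} leaves the class of scattered spaces. Also, the term in Theorem \ref{thm-elim} is extracted through a classical formalisation of the model. It would be interesting to interpret $\Br + \JS$ directly, perhaps by products of $T$-selection functions as in \cite{EO17}, with a monad $T$ that records the stages of the creating subject.

\end{document}
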